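\documentclass{article}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ns}{{\lfloor ns\rfloor}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OP}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Zk}{Z_{n:n-k_n}}
\allowdisplaybreaks

\title{A Short Proof of the Array Representation\\ for Censored Heteroscedastic Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
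\maketitle

\begin{abstract}
Bladt and Henningsen (2026) represent the local Nelson--Aalen estimator of a heteroscedastic, right-censored sample as a martingale array plus a remainder, uniformly up to an intermediate order statistic. From this they deduce the consistency of a relative scedasis estimator. Their proof rests on maximal inequalities for local degenerate $U$-statistic processes, obtained from two-parameter martingales. We give a short proof in which no $U$-statistic occurs. The remainder splits into a single stochastic integral and a difference of two Nelson--Aalen estimators, and the latter is bounded pathwise by integration by parts. Besides the basic counting-process martingale, we use only the inequalities of Chebyshev, Doob and Bernstein. The argument also gives a smaller remainder and allows more tuning sequences.
\end{abstract}

\section{Introduction}

The frequency of large observations may change over time even when the shape of their tail does not. The scedasis function records this change. Under right-censoring, as with insurance claims that are still open, the frequency of large \emph{observed} values also reflects changes in the censoring, and the two effects have to be separated.

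\citet{BH} separate them by evaluating a local product-limit estimator at a high order statistic. Their central result, Theorem~3.3, is a martingale array representation of the local Nelson--Aalen estimator up to that order statistic. It leads to convergence rates for the Nelson--Aalen and Beran estimators (their Theorem~3.4 and Proposition~3.5), and to consistency of the scedasis estimator (their Theorem~3.7 and Corollary~3.8). The present paper gives a short and self-contained proof of all of these statements.

The scedasis model for uncensored data is due to \citet{EHZ}, and the local product-limit estimator to \citet{Beran}. For its behaviour on fixed intervals see \citet{Dabrowska} and, in fixed design, \citet{VKV}. For independent and identically distributed (iid) data, representations on increasing intervals were obtained by \citet{StuteA} and \citet{Csorgo}; see also \citet{GG}. \citet{BH} follow Stute's route. They transport the sample to an iid array, expand the reciprocal of the risk set, and take the H\'ajek projection of the resulting double sum. To control the projection error they extend the $U$-statistic theory of \citet{StuteB} to kernel weights.

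We keep their transported array, which appears in the statement of the theorem, but we make no expansion. Let $\wh\Lambda$ be the estimator, $\Lambda$ its target and $L$ the leading term. Let $\wt\Lambda$ be the Nelson--Aalen estimator of the transported array. The proof consists in bounding the two terms of
\begin{align}\label{eq_split}
\wh\Lambda-\Lambda-L=(\wt\Lambda-\Lambda-L)+(\wh\Lambda-\wt\Lambda).
\end{align}
By the martingale identity of \citet{Aalen} and \citet{Gill}, the first term is a stochastic integral with a small predictable integrand, so Doob's inequality suffices. The second is handled by a deterministic lemma, which says that two Nelson--Aalen estimators are close whenever their building blocks are close in a weighted supremum norm.

The individual tools are not new. The observation that the original and transported building blocks differ by a sum with small variance, to which Bernstein's inequality applies, is from \citet[Lemmas~B.2 and~B.3]{BH}. We shorten its proof and add a tail weight. Integrating the hazard functional by parts and taking the logarithm of the product-limit estimator go back to \citet{BC}. Stochastic-integral bounds for the iid remainder on a fixed interval appear, for instance, in \citet{CP}. Treating an ideal sample first and a perturbation of it afterwards is also the strategy of \citet{Bladt} for multivariate censored extremes.

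Section~\ref{sec_model} recalls the model, Section~\ref{sec_main} states the results, and Section~\ref{sec_disc} compares the two proofs. All proofs are in Appendix~\ref{app}.

\section{Model and estimators}\label{sec_model}
This section fixes the setting, which is that of \citet{BH}.

\subsection{Heteroscedastic censoring model}
For each $n$, let $X_1,\dots,X_n,C_1,\dots,C_n$ be independent non-negative random variables, whose dependence on $n$ we suppress. The distribution functions $F_{n,i}$ of $X_i$ and $G_{n,i}$ of $C_i$ are continuous and have the same right endpoint $x^*\in(0,\infty]$. The data are $Z_i=X_i\wedge C_i$ and $\delta_i=1\{X_i\le C_i\}$, and $Z_{n:1}\le\dots\le Z_{n:n}$ are the order statistics.

The tails are proportional. That is, there are continuous distribution functions $F,G$ with right endpoint $x^*$, and continuous densities $c_F,c_G$ on $[0,1]$, positive on $(0,1)$, such that uniformly in $n$ and $i$,
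\begin{align}\label{eq_sced}
\frac{1-F_{n,i}(x)}{1-F(x)}\to c_F(i/n),\qquad
\frac{1-G_{n,i}(x)}{1-G(x)}\to c_G(i/n),\qquad x\uparrow x^*.
\end{align}
We write $H_{n,i}(x)=\PP(Z_i\le x)$ and $H^1_{n,i}(x)=\PP(Z_i\le x,\delta_i=1)$. The cumulative hazard of $X_i$ is
\begin{align*}
\Lambda_i(x)=-\log(1-F_{n,i}(x))=\int_0^x\frac{H^1_{n,i}(\dd y)}{1-H_{n,i}(y)}.
\end{align*}

\subsection{Local estimators}
Let $k_n$ be integers and $h_n$ bandwidths with $k_n/n\to0$, $h_n\to0$ and $k_nh_n\to\infty$. Let $K$ be a symmetric, compactly supported probability density of bounded variation (see Remark~\ref{rem_kernel}). For $s\in(0,1)$ put $w_i=(nh_n)^{-1}K((s-i/n)/h_n)$ and
\begin{align*}
\mathbb H_n(x|s)=\sum_{i=1}^n w_i1\{Z_i\le x\},\qquad
\mathbb H^1_n(x|s)=\sum_{i=1}^n w_i\delta_i1\{Z_i\le x\}.
\end{align*}
The local Nelson--Aalen and Beran estimators are
\begin{align*}
\wh\Lambda_n(x|s)=\int_0^x\frac{\mathbb H_n^1(\dd y|s)}{1-\mathbb H_n(y-|s)},\qquad
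1-\wh F_n(x|s)=\prod_{y\le x}\big(1-\Delta\wh\Lambda_n(y|s)\big),
\end{align*}
where $\Delta$ denotes a jump. The relative scedasis estimator with anchor $s_0\in(0,1)$ is
\begin{align*}
\hat c_F(s|s_0)=\frac{1-\wh F_n(\Zk|s)}{1-\wh F_n(\Zk|s_0)}.
\end{align*}

\section{Main results}\label{sec_main}
We state the representation first, then recover the statements of \citet{BH} from it, and finally turn to the scedasis estimator.

\subsection{Assumptions}
The smoothness assumption is Condition~1 of \citet{BH}.

\begin{condition}\label{cond}
There are continuous distribution functions $F(\cdot,u)$ and $G(\cdot,u)$, $u\in[0,1]$, with $F(\cdot,i/n)=F_{n,i}$ and $G(\cdot,i/n)=G_{n,i}$. Put
\begin{align*}
H(x,u)=1-(1-F(x,u))(1-G(x,u)),\qquad H^1(x,u)=\int_0^x(1-G(y,u))F(\dd y,u).
\end{align*}
Each $s\in(0,1)$ is the centre of a non-degenerate interval $I_s\subset(0,1)$ on which $\partial_uH$ and $\partial_uH^1$ exist, and on which $F$, $G$, $\partial_uH$ and $\partial_uH^1$ are Lipschitz in $u$, uniformly in $x<x^*$.
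\end{condition}

\begin{remark}[The kernel]\label{rem_kernel}
\citet{BH} list boundedness of $K$ rather than bounded variation, but they use the latter to bound the Riemann error in the proof of their Lemma~3.1. We use it for the same purpose only. Boundedness alone cannot suffice. Setting $K$ to zero on the countable set of points $\pm(s-i/n)/h_n$ leaves a bounded symmetric density for which all weights vanish, whereas $\Lambda_\ns(\Zk)\to\infty$ in probability.
\end{remark}

Their standing assumptions $nh_n^5\to0$ and $\log(n)/(k_nh_n)\to0$ will not be needed.

\subsection{Array representation and convergence rates}
Fix $s\in(0,1)$ and write $S=1-H_{n,\ns}$. The transported array is
\begin{align*}
\wt X_i=F_{n,\ns}^{\leftarrow}(F_{n,i}(X_i)),\qquad
\wt C_i=G_{n,\ns}^{\leftarrow}(G_{n,i}(C_i)),
\end{align*}
with $\wt Z_i=\wt X_i\wedge\wt C_i$ and $\wt\delta_i=1\{\wt X_i\le\wt C_i\}$. It is an iid censored sample from $F_{n,\ns}$ and $G_{n,\ns}$. Define the martingales
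\begin{align*}
M_i(x)=\wt\delta_i1\{\wt Z_i\le x\}-\int_0^x1\{\wt Z_i\ge y\}\Lambda_\ns(\dd y),\qquad
L_n(x|s)=\sum_{i=1}^nw_i\int_0^x\frac{M_i(\dd y)}{S(y)},
\end{align*}
and the rate
\begin{align*}
r_n=\frac n{k_n}\Big(h_n^2+\sqrt{\frac{\log(k_nh_n)}n}+\frac{\log(k_nh_n)}{nh_n}\Big).
\end{align*}

\begin{theorem}\label{thm_main}
Assume Condition~\ref{cond} and $r_n\to0$. For every $s\in(0,1)$,
\begin{align*}
\sup_{x\le\Zk}\big|\wh\Lambda_n(x|s)-\Lambda_\ns(x)-L_n(x|s)\big|&=\OP(r_n),\\
\sup_{x\le\Zk}|L_n(x|s)|&=\OP\big((k_nh_n)^{-1/2}\big).
\end{align*}
\end{theorem}

The relative error of the Beran estimator has the same leading term.

\begin{proposition}\label{prop_beran}
Under the assumptions of Theorem~\ref{thm_main},
\begin{align*}
\sup_{x\le\Zk}\Big|\frac{\wh F_n(x|s)-F_{n,\ns}(x)}{1-F_{n,\ns}(x)}-L_n(x|s)\Big|=\OP(r_n).
\end{align*}
\end{proposition}

\citet{BH} write the leading term with the summands
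\begin{align*}
l_{n,i}(x|s)={}&\int_0^x\frac{1\{\wt Z_i<y\}-H_{n,\ns}(y)}{S(y)^2}H^1_{n,\ns}(\dd y)
+\frac{\wt\delta_i1\{\wt Z_i\le x\}-H^1_{n,\ns}(x)}{S(x)}\\
&-\int_0^x\frac{\wt\delta_i1\{\wt Z_i\le y\}-H^1_{n,\ns}(y)}{S(y)^2}H_{n,\ns}(\dd y),
\end{align*}
and they split off a deterministic part of the remainder, which equals $R_n^*(x|s)=(\sum_iw_i-1)\Lambda_\ns(x)$. Part (a) below is their Theorem~3.3. Part (b) is their Theorem~3.4 together with their Proposition~3.5.

\begin{corollary}\label{cor_BH}
Assume Condition~\ref{cond} and let $s\in(0,1)$.

(a) Suppose that $\log(n)nh_n^2/k_n$ and $\log(n)\sqrt n/k_n$ are decreasing, or merely bounded. Then
\begin{align*}
\wh\Lambda_n(x|s)-\Lambda_\ns(x)=\sum_{i=1}^nw_il_{n,i}(x|s)+R_n^*(x|s)+R_n^0(x|s),
\end{align*}
where $\sup_{x\le\Zk}|R_n^*(x|s)|$ is at most a constant times $1/(k_nh_n)$ with probability tending to one, and
\begin{align*}
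\sup_{x\le\Zk}|R_n^0(x|s)|=\OP\Big(\frac{n\log(n)}{k_n}\Big(h_n^2\vee\frac1{\sqrt n}\vee\frac1{nh_n}\Big)\Big).
\end{align*}

(b) Suppose that
\begin{align}\label{eq_rate}
\frac{n\log(n)}{k_n}\Big(h_n^2\vee\frac1{\sqrt n}\Big)=o\big((k_nh_n)^{-1/2}\big).
\end{align}
Then $r_n=o((k_nh_n)^{-1/2})$, and both
\begin{align*}
\sup_{x\le\Zk}\big|\wh\Lambda_n(x|s)-\Lambda_\ns(x)\big|
\quad\text{and}\quad
\sup_{x\le\Zk}\Big|\frac{\wh F_n(x|s)-F_{n,\ns}(x)}{1-F_{n,\ns}(x)}\Big|
\end{align*}
are $\OP((k_nh_n)^{-1/2})$.
\end{corollary}

\begin{remark}[The logarithm]\label{rem_log}
Part (b) uses the fact that $r_n$ contains $\log(k_nh_n)$ in place of $\log(n)$. The term $\log(n)/(k_nh_n)$ in (a) is $\OO((k_nh_n)^{-1/2})$ only if $\log(n)^2=\OO(k_nh_n)$. The assumptions of \citet{BH} do not imply this, as $k_n=\lfloor n^{3/4}\rfloor$ and $h_n=n^{-3/4}\log(n)^{3/2}$ show. The proof below covers such sequences too.
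\end{remark}

\subsection{Consistency of the scedasis estimator}
The last result contains Theorem~3.7 and Corollary~3.8 of \citet{BH}.

\begin{theorem}\label{thm_sced}
Suppose that, for every $s\in(0,1)$,
\begin{align}\label{eq_abstract}
\frac{1-\wh F_n(\Zk|s)}{1-F_{n,\ns}(\Zk)}\overset{\PP}{\to}1.
\end{align}
Then $\hat c_F(s|s_0)\to c_F(s)/c_F(s_0)$ in probability for all $s,s_0\in(0,1)$. Under Condition~\ref{cond}, the hypothesis \eqref{eq_abstract} holds whenever $r_n\to0$, and in particular under \eqref{eq_rate}.
\end{theorem}

For $k_n\sim n^a$ and $h_n\sim n^{-b}$ with $1/2<a<1$, this gives consistency when $(1-a)/2<b<a$. The range in \citet[Lemma~3.6]{BH} is $\max\{1-a,(2-a)/5\}<b<a$.

\section{Discussion of the proof}\label{sec_disc}
We comment on what has been removed from the original argument and on where the assumptions enter.

\subsection{Why is no $U$-statistic needed?}
The double sum in \citet{BH} arises when the reciprocal of the risk set is expanded around $1/S$ and then integrated against the counting process. If the compensator is subtracted first, the expansion is unnecessary, because the transported risk set is predictable and may stay in the integrand. The observed risk set need not be adapted to the transported filtration, so it cannot be treated in this way. This is why \eqref{eq_split} compares the two complete estimators, and does so pathwise.

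The H\'ajek projection, the two-parameter martingale and Burkholder inequalities, the dyadic decomposition of index pairs and the symmetrization arguments are then no longer required. Neither is any separate convergence result for $\mathbb H_n$ and $\mathbb H_n^1$.

\subsection{Role of the assumptions}
In Theorem~\ref{thm_main}, the tail model \eqref{eq_sced} serves only to place $\Zk$ below a deterministic quantile (Lemma~\ref{lem_threshold}). Condition~\ref{cond} is used only to compare the observed and transported samples (Lemma~\ref{lem_coupling}). That comparison determines $r_n$. For the transported sample alone the remainder is $\OP(1/(k_nh_n))$, the kernel analogue of the rate $\OP(1/k_n)$ of \citet{Csorgo}.

\appendix
\section{Proofs of main results}\label{app}
Appendix~\ref{app_threshold} replaces the random endpoint by a deterministic one. Appendix~\ref{app_mart} treats the first term of \eqref{eq_split}, and Appendix~\ref{app_compare} the second. The remaining subsections deduce the results of Section~\ref{sec_main}.

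Throughout, $s$ is fixed and $n$ is large. We write $k=k_n$, $h=h_n$, $m=\ns$, $\Lambda=\Lambda_m$, $\wh\Lambda=\wh\Lambda_n(\cdot|s)$ and $L=L_n(\cdot|s)$. Constants, including those in $\OO(\cdot)$, depend only on $s$, $K$ and the model. A subscript minus denotes left limits. Put
\begin{align*}
N(x)&=\mathbb H_n^1(x|s), & Y(x)&=1-\mathbb H_n(x|s),\\
\wt N(x)&=\sum_iw_i\wt\delta_i1\{\wt Z_i\le x\}, & \wt Y(x)&=\sum_iw_i1\{\wt Z_i>x\}.
\end{align*}
Then $\wh\Lambda(x)=\int_0^x\dd N/Y_-$, and we define $\wt\Lambda(x)=\int_0^x\dd\wt N/\wt Y_-$.

A Riemann sum differs from the integral by at most the mesh times the total variation of the integrand. Applying this to $K(v)$ and $vK(v)$ with mesh $1/(nh)$, and using that $K$ is bounded, we get
\begin{align}\label{eq_weights}
W:=\sum_iw_i=1+\OO\Big(\frac1{nh}\Big),\quad
\sum_iw_i\frac{i-m}n=\OO\Big(\frac1n\Big),\quad
w:=\max_iw_i=\OO\Big(\frac1{nh}\Big).
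\end{align}
If $w_i>0$, then $|i-m|/n=\OO(h)$, and $i/n$ and $m/n$ lie in $I_s$.

\subsection{A deterministic endpoint}\label{app_threshold}
As in \citet{StuteA} and \citet{BH}, we dominate the order statistic by a quantile.

\begin{lemma}\label{lem_threshold}
We have $\Zk\to x^*$ in probability. Moreover, there is $p\in(0,1)$ such that $\PP(\Zk\le T)\to1$, where $T=H_{n,m}^{\leftarrow}(1-\tau)$ and $\tau=pk/n$.
\end{lemma}

\begin{proof}
The event $\{\Zk\le x\}$ says that at most $k$ observations exceed $x$. The number of exceedances has mean $\mu(x)=\sum_i(1-H_{n,i}(x))$ and variance at most $\mu(x)$.

Let $\bar H=(1-F)(1-G)$, with $F,G$ from \eqref{eq_sced}. Then $(1-H_{n,i}(x))/\bar H(x)\to(c_Fc_G)(i/n)$ uniformly as $x\uparrow x^*$. The function $c_Fc_G$ is continuous, positive at $s$, and has a positive integral. Hence there are $B\ge1$ and $x'<x^*$ such that, for large $n$, both $\mu/(n\bar H)$ and $S/\bar H$ lie in $[1/B,B]$ on $[x',x^*)$.

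For fixed $x\in[x',x^*)$ it follows that $\mu(x)/k\to\infty$, so $\PP(\Zk\le x)\to0$ by Chebyshev's inequality. Next take $p=1/(2B^2)$. Since $S(T)=\tau\to0$ while $S(x')\ge\bar H(x')/B$, eventually $T\ge x'$. Then $\mu(T)\le B^2n\tau=k/2$, and Chebyshev's inequality gives $\PP(\Zk>T)\le2/k$.
\end{proof}

We keep this $p$, $\tau$ and $T$, and write $\|f\|=\sup_{0\le x\le T}|f(x)|$. By \eqref{eq_weights}, and because $S\,\dd\Lambda=\dd H^1_{n,m}\le-\dd S$,
\begin{align}\label{eq_basic}
\frac w\tau=\OO\Big(\frac1{kh}\Big),\qquad
\int_0^T\frac{\dd\Lambda}S\le\int_0^T\frac{-\dd S}{S^2}\le\frac1\tau.
\end{align}

\subsection{The transported estimator}\label{app_mart}
Let $\mathcal F_x$ be generated by $1\{\wt Z_i\le y\}$ and $\wt\delta_i1\{\wt Z_i\le y\}$ for $y\le x$ and $i\le n$. We use the standard fact that, for an iid sample under independent censoring with continuous $\Lambda$, the $M_i$ are orthogonal square-integrable martingales with $\langle M_i\rangle(x)=\int_0^x1\{\wt Z_i\ge y\}\Lambda(\dd y)$; see \citet{Gill} or \citet{ABGK}. Let $M=\sum_iw_iM_i$, so that $\dd M=\dd\wt N-\wt Y_-\dd\Lambda$ and $\dd\langle M\rangle\le w\wt Y_-\dd\Lambda$. For bounded predictable $\varphi$, Doob's inequality gives
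\begin{align}\label{eq_doob}
\EE\Big\|\int_0^\cdot\varphi\,\dd M\Big\|^2\le4w\,\EE\int_0^T\varphi^2\,\wt Y_-\,\dd\Lambda.
\end{align}

\begin{lemma}\label{lem_mart}
Both $\xi:=\|\wt Y/S-1\|$ and $\|L\|$ are $\OP((kh)^{-1/2})$, and $\|\wt\Lambda-\Lambda-L\|=\OP(1/(kh))$.
\end{lemma}

\begin{proof}
For $x\le y\le T$ we have $\PP(\wt Z_i>y\mid\mathcal F_x)=1\{\wt Z_i>x\}S(y)/S(x)$. So $\wt Y/S$ is a martingale, as is well known, and its mean is $W$. By Doob's inequality,
\begin{align*}
\EE\xi^2\le4\,\EE\big(\wt Y(T)/\tau-1\big)^2\le4\big(wW/\tau+(W-1)^2\big)=\OO(1/(kh)).
\end{align*}
Taking $\varphi=1/S$ in \eqref{eq_doob} and using \eqref{eq_basic}, we get $\EE\|L\|^2\le4wW/\tau=\OO(1/(kh))$.

Now let $\varphi=1/\wt Y_--1/S$ where $\wt Y_-\ge S/2$, and $\varphi=0$ elsewhere. This process is predictable and bounded on $[0,T]$. On the event $\{\xi\le1/2\}$, whose probability tends to one,
\begin{align*}
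\wt\Lambda(x)-\Lambda(x)-L(x)=\int_0^x\frac{\dd M}{\wt Y_-}-\int_0^x\frac{\dd M}S=\int_0^x\varphi\,\dd M,\qquad x\le T.
\end{align*}
Wherever $\varphi\ne0$ we have $\varphi^2\wt Y_-=(\wt Y_-/S-1)^2/\wt Y_-\le2\xi^2/S$. By \eqref{eq_basic}, the right-hand side of \eqref{eq_doob} is therefore at most $8(w/\tau)\EE\xi^2=\OO((kh)^{-2})$.
\end{proof}

\subsection{Comparison with the observed estimator}\label{app_compare}
The first lemma is deterministic.

\begin{lemma}\label{lem_stable}
Suppose that $\wt Y(T)>0$ and that, for some $\varepsilon\le1/2$,
\begin{align*}
|N(x)-\wt N(x)|\vee|Y(x)-\wt Y(x)|\le\varepsilon\sqrt{\wt Y(T)\wt Y(x)},\qquad x\le T.
\end{align*}
Then $Y\ge\wt Y/2$ on $[0,T]$, and $\|\wh\Lambda-\wt\Lambda\|\le10\varepsilon$.
\end{lemma}

\begin{proof}
The first claim holds because $\wt Y$ is non-increasing. Put $D=N-\wt N$ and $\eta=\varepsilon\wt Y(T)^{1/2}$. Integration by parts gives
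\begin{align*}
\wh\Lambda(x)-\wt\Lambda(x)=\frac{D(x)}{Y(x)}-\int_0^xD\,\dd\Big(\frac1Y\Big)+\int_0^x\frac{\wt Y_--Y_-}{Y_-\wt Y_-}\,\dd\wt N.
\end{align*}
The first term is at most $2\varepsilon$ in absolute value. For a positive non-increasing step function $V$, summing over its jumps in $(0,T]$ gives
\begin{align*}
\Sigma(V):=\sum\frac{V_--V}{V_-\sqrt V}\le2\sum\Big(\frac1{\sqrt V}-\frac1{\sqrt{V_-}}\Big)\le\frac2{\sqrt{V(T)}}.
\end{align*}
Since $|D|\le\eta\sqrt{2Y}$, the second term is bounded by $\sqrt2\,\eta\,\Sigma(Y)\le4\varepsilon$. In the third term the integrand is bounded by $2\eta\wt Y_-^{-3/2}$, and $0\le\Delta\wt N\le\wt Y_--\wt Y$. That term is thus bounded by $2\eta\,\Sigma(\wt Y)\le4\varepsilon$.
\end{proof}

To check the hypothesis we use Bernstein's inequality \citep[Section~2.8]{BLM}. If $\zeta_1,\dots,\zeta_n$ are independent and centred, with $|\zeta_i|\le b$ and $\sum_i\operatorname{Var}\zeta_i\le\sigma^2$, then $\PP(|\sum_i\zeta_i|>\sigma\sqrt{2t}+bt)\le2e^{-t}$ for all $t>0$.

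\begin{lemma}\label{lem_coupling}
Assume Condition~\ref{cond}. There is a constant $\kappa$ such that, with probability tending to one,
\begin{align*}
|N(x)-\wt N(x)|\vee|Y(x)-\wt Y(x)|\le\kappa r_n\sqrt{\tau S(x)}\qquad\text{for all }x\le T.
\end{align*}
\end{lemma}

\begin{proof}
We treat two cases together: $f_x(a,b)=1\{a\le x\wedge b\}$ with $Q=H^1$, and $f_x(a,b)=1\{a\wedge b\le x\}$ with $Q=H$. Define the non-decreasing processes
\begin{align*}
A(x)=\sum_iw_if_x(X_i,C_i),\qquad \wt A(x)=\sum_iw_if_x(\wt X_i,\wt C_i).
\end{align*}
In the first case $N-\wt N=A-\wt A$. In the second, $Y-\wt Y=1-W-(A-\wt A)$.

\emph{Mean.} Since $0\le Q\le1$, the mean value theorem and the Lipschitz property of $\partial_uQ$ show that $\partial_uQ$ is bounded on $I_s$, uniformly in $x$. Taylor's formula at $m/n$ and \eqref{eq_weights} then give
\begin{align}\label{eq_mean}
\EE[A(x)-\wt A(x)]=\sum_iw_i\big(Q(x,i/n)-Q(x,m/n)\big)=\OO(h^2+1/n).
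\end{align}

\emph{Disagreement.} The variable $U_i=F_{n,i}(X_i)$ is uniform. Up to null sets, $\{X_i\le y\}=\{U_i\le F_{n,i}(y)\}$ and $\{\wt X_i\le y\}=\{U_i\le F_{n,m}(y)\}$. So a given half-line contains exactly one of $X_i$ and $\wt X_i$ with probability at most $\sup|F_{n,i}-F_{n,m}|$, and similarly for $C_i$ and $\wt C_i$. With one argument held fixed, $f_x$ is constant or the indicator of a half-line. The pairs $(X_i,\wt X_i)$ and $(C_i,\wt C_i)$ are independent, so we may change one argument at a time, conditioning on the other. For $w_i>0$ this gives
\begin{align}\label{eq_disagree}
\PP\big(f_x(X_i,C_i)\ne f_x(\wt X_i,\wt C_i)\big)\le\sup|F_{n,i}-F_{n,m}|+\sup|G_{n,i}-G_{n,m}|=\OO(h).
\end{align}

\emph{Uniformity.} Let $\nu=nh\tau=pkh$, which tends to infinity. Choose $T=x_0>x_1>\dots>x_J=0$ with $S(x_j)=\min\{(\nu+j)/(nh),1\}$. For $x\in[x_{j+1},x_j]$, monotonicity gives
\begin{align}\label{eq_bracket}
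A(x_{j+1})-\wt A(x_j)\le A(x)-\wt A(x)\le A(x_j)-\wt A(x_{j+1}).
\end{align}
Each of the two bounds is a sum of independent terms, the $i$th of modulus at most $w_i$. The indicator $f_x(\wt X_i,\wt C_i)$ changes over $[x_{j+1},x_j]$ with probability at most $1/(nh)$. By \eqref{eq_mean} and \eqref{eq_disagree}, each bound therefore has mean $\OO(h^2+1/(nh))$ and variance at most
\begin{align*}
wW\cdot\OO\big(h+1/(nh)\big)=\OO\big(1/n+1/(nh)^2\big).
\end{align*}
Apply Bernstein's inequality with $t=2\log(\nu+j)$ to both bounds, in both cases and for all $j<J$. Outside an event of probability at most $8\sum_{j\ge0}(\nu+j)^{-2}\to0$, the bounds in \eqref{eq_bracket} are then $\OO(\psi(\nu+j))$, uniformly in $j$, where
\begin{align*}
\psi(v)=h^2+\sqrt{\frac{\log v}n}+\frac{\log v}{nh}.
\end{align*}
So is $1-W$, by \eqref{eq_weights}. Finally, $\psi(v)/\sqrt v$ decreases for $v\ge8$, and $\psi(\nu)\le\psi(kh)=\tau r_n/p$. For $x\in[x_{j+1},x_j]$ we have $(\nu+j)/\nu\le S(x)/\tau$, and hence
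\begin{align*}
\psi(\nu+j)\le\psi(\nu)\sqrt{S(x)/\tau}\le p^{-1}r_n\sqrt{\tau S(x)}.
\end{align*}
This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main} (Array representation)}
Let $\Omega_n$ be the event on which $\Zk\le T$, $\xi\le1/2$, and the bound of Lemma~\ref{lem_coupling} holds. Then $\PP(\Omega_n)\to1$. On $\Omega_n$ we have $S\le2\wt Y$ on $[0,T]$, and in particular $\tau\le2\wt Y(T)$. Since $r_n\to0$, Lemma~\ref{lem_stable} applies with $\varepsilon=2\kappa r_n$ and gives
\begin{align}\label{eq_good}
\|\wh\Lambda-\wt\Lambda\|\le20\kappa r_n\quad\text{and}\quad Y(T)\ge\tau/4\qquad\text{on }\Omega_n.
\end{align}
As $1/(kh)\le r_n$, the theorem follows from \eqref{eq_split}, \eqref{eq_good} and Lemma~\ref{lem_mart}.\qed

\subsection{Proof of Proposition~\ref{prop_beran} (Beran estimator)}
Almost surely there are no ties, so $\Delta N\le w$. Also $\Delta N\le Y_--Y$. On $\Omega_n$, by \eqref{eq_good}, the jumps of $\wh\Lambda$ in $[0,T]$ are at most $4w/\tau\le1/2$. Since $0\le-\log(1-u)-u\le u^2$ for $0\le u\le1/2$, we get for $x\le T$
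\begin{align*}
0\le-\log(1-\wh F_n(x|s))-\wh\Lambda(x)\le\sum\Big(\frac{\Delta N}{Y_-}\Big)^2\le w\sum\Big(\frac1Y-\frac1{Y_-}\Big)\le\frac{4w}\tau,
\end{align*}
where the sums run over $(0,T]$. The right-hand side is $\OO(r_n)$. As $1-F_{n,m}=e^{-\Lambda}$, Theorem~\ref{thm_main} now gives, uniformly in $x\le\Zk$,
\begin{align*}
\frac{\wh F_n(x|s)-F_{n,m}(x)}{1-F_{n,m}(x)}=1-\exp\big(-L(x)+\OP(r_n)\big)=L(x)+\OP(r_n).
\end{align*}
The last step uses $\|L\|^2=\OP(1/(kh))=\OP(r_n)$.\qed

\subsection{Proof of Corollary~\ref{cor_BH} (Original form and rates)}
Since $\dd(1/S)=\dd H_{n,m}/S^2$, integration by parts shows that the last two terms of $l_{n,i}(x|s)$ add up to $\wt\delta_i1\{\wt Z_i\le x\}/S(\wt Z_i)-\Lambda(x)$. The numerator in the first term is $S(y)-1\{\wt Z_i\ge y\}$, so that term equals $\Lambda(x)-\int_0^x1\{\wt Z_i\ge y\}\Lambda(\dd y)/S(y)$. Hence $l_{n,i}(x|s)=\int_0^x\dd M_i/S$ and $\sum_iw_il_{n,i}=L$.

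(a) By \eqref{eq_weights} and \eqref{eq_basic}, $\|R_n^*\|\le|W-1|/\tau=\OO(1/(kh))$. With Lemma~\ref{lem_threshold} this gives the claim on $R_n^*$. Because $\log(kh)\le\log n$,
\begin{align}\label{eq_rn}
r_n\le\frac{nh^2}k+\frac{\sqrt{n\log n}}k+\frac{\log(kh)}{kh}.
\end{align}
Under the hypothesis of (a), all three terms tend to zero, and each is at most the rate claimed for $R_n^0$. It remains to apply Theorem~\ref{thm_main} to $R_n^0=(\wh\Lambda-\Lambda-L)-R_n^*$.

(b) The first two terms in \eqref{eq_rn} are $o((kh)^{-1/2})$ by \eqref{eq_rate}, and so is the third because $kh\to\infty$. Theorem~\ref{thm_main} and Proposition~\ref{prop_beran} give the two rates.\qed

\subsection{Proof of Theorem~\ref{thm_sced} (Consistency)}
By Lemma~\ref{lem_threshold}, $\Zk\to x^*$ in probability. The uniformity in \eqref{eq_sced}, the continuity of $c_F$ and \eqref{eq_abstract} therefore give
\begin{align*}
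\frac{1-\wh F_n(\Zk|s)}{1-F(\Zk)}
=\frac{1-\wh F_n(\Zk|s)}{1-F_{n,m}(\Zk)}\cdot\frac{1-F_{n,m}(\Zk)}{1-F(\Zk)}
\overset{\PP}{\to}c_F(s).
\end{align*}
Dividing by the same relation at $s_0$, where $c_F(s_0)>0$, proves the first claim. If Condition~\ref{cond} holds and $r_n\to0$, then \eqref{eq_abstract} follows from Proposition~\ref{prop_beran} and the bound on $L$ in Theorem~\ref{thm_main}. Finally, \eqref{eq_rate} implies $r_n\to0$ by Corollary~\ref{cor_BH}(b).\qed

\end{document}
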